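\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Which Gibbsian T-tessellations exist in the whole plane?\\
Collapse of the completely random model and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each segment of length $r$ in a T-tessellation the weight $ze^{-U(r)}$, where $U(r)/r\to\theta$. If $\theta<2z$, the number of segments in a domain is at least exponential in its diameter, and the plane carries no stationary Gibbs tessellation of finite intensity. This includes the completely random T-tessellation. If $\theta>2z$, the pressure is finite, and a stationary Gibbs tessellation exists as soon as it is positive. For $U(r)=\theta r$ there is a second threshold, at the Arak--Clifford--Surgailis model $\theta=4z$, beyond which the thermodynamic limit is empty.
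\end{abstract}

\section{Introduction}

Field boundaries in a rural landscape tend to be straight and to end on one another. To model such patterns, \citet{KK} defined the \emph{completely random T-tessellation} (CRTT) of a bounded convex domain, and proposed it as the reference measure for Gibbs models, in the role that the Poisson process plays for point patterns. \citet{Kahn} proved that these measures are finite. The first of these papers states the extension to the whole plane as an open problem, and the second sets it aside.

We show that the CRTT has no such extension, and that the area and angle penalties of \citet{KK} do not provide one. What is needed is a penalty on long segments. We find exactly how strong it must be, and we construct whole-plane models above that threshold.

\bigskip

The one member of the family known to extend is the T-shaped model of \citet{ACS}, studied further by \citet{MM} and \citet{Thale}. Its laws in different domains are consistent, so no limit has to be taken. This property depends on an exact balance between the parameters.

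For polygonal fields with V-shaped vertices, \citet{Schreiber} constructed thermodynamic limits when the length penalty exceeds its value in the consistent model. Our situation is the opposite one. A larger penalty empties the plane, and the interesting linear penalties are those below the consistent value.

There are general existence theorems for tessellations generated by a point process \citep{DDG} and by successive divisions of cells \citep{GST}. They do not apply here, since a T-tessellation is given by no underlying point process with a local interaction, and need not arise from successive divisions.

Three ideas are borrowed. We sweep the domain with the particle system of \citet{AS} and \citet{ACS}. We encode collisions by the number of victims of each segment, as in Algorithm~1 of \citet{Kahn}. Finally, the configurations that destroy the CRTT are perturbations of the grid by which \citet[Section~5]{Kahn} shows that his bound is sharp. He observed that such sets of lines have very small measure. It turns out that they have enough.

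\medskip

Section~\ref{res} states the results and the strategy. Section~\ref{nota} fixes the vocabulary. Section~\ref{proofs} contains the two encodings and the proofs, except for the passage to the limit, which is in Appendix~\ref{app}. Section~\ref{persp} discusses what is sharp and what is left open.

\section{Main results, strategy and motivation}
\label{res}

\subsection{Main theorems}

Let $\mathrm{d}l$ be the motion-invariant measure on lines, normalised so that the lines meeting a convex body $W$ have measure $\per W$, its perimeter. The lines meeting a segment of length $r$ then have measure $2r$. We write $|W|$ for area, $|s|$ for length, and $B_R$ for the disc of radius $R$ about the origin.

A \emph{T-tessellation} of $W$ is a finite family of non-crossing segments in $W$, carried by distinct lines. Each endpoint lies on $\partial W$ or in the relative interior of another segment, and no point lies on three segments, or on two segments and $\partial W$. Let $n(T)$ be the number of segments of $T$ and $\ell(T)$ their total length. If $\mathcal T_W(l_1,\dots,l_k)$ is the set of T-tessellations with one segment on each $l_i$ and no other, the reference measure is
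\begin{equation}\label{M}
M_W=\sum_{k\ge0}\frac1{k!}\int\sum_{T\in\mathcal T_W(l_1,\dots,l_k)}\delta_T\dd l_1\cdots\mathrm{d}l_k .
\end{equation}

A model is given by an activity $z>0$ and a potential $U:[0,\infty)\to[0,\infty)$. Throughout, $U$ is continuous, non-decreasing and of at most polynomial growth, $U(0)=0$, and the limit
\[
\theta=\lim_{r\to\infty}U(r)/r\in[0,\infty]
\]
exists. We set
\[
w(T)=\prod_{s\in T}ze^{-U(|s|)},\qquad Z_W=\int w\dd M_W,\qquad \mu_W=\frac{w\,M_W}{Z_W}.
\]
By \citet[Theorem~2.1]{Kahn}, the maximal number of T-tessellations on $k$ given lines satisfies
\begin{equation}\label{kahn}
\mathcal N(k)=o(a^kk^k)\qquad\text{for every }a>0,
\end{equation}
so $Z_W$ is finite. The empty tessellation gives $Z_W\ge1$. The \emph{pressure} is
\[
p=\limsup_{R\to\infty}\frac{\ln Z_{B_R}}{\pi R^2}\in[0,\infty].
\]

\medskip

In the plane, a \emph{T-configuration} is a locally finite family with the same properties, whose members, still called segments, are bounded segments or whole lines. We identify it with its union. Its \emph{cells}, the components of its complement, are convex because no angle exceeds $\pi$. It is a T-tessellation of the plane if all its cells are bounded.

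Let $\Lambda$ be an open disc and $T$ a T-configuration. Define $M_\Lambda^T$ by formula \eqref{M}, where the inner sum now runs over the T-configurations that agree with $T$ outside $\Lambda$ and whose segments contained in $\Lambda$ are carried by $l_1,\dots,l_k$. We call these configurations \emph{completions}. Let $w_\Lambda$ be the product of $ze^{-U(|s|)}$ over the segments that have an endpoint in $\Lambda$. The measure $w_\Lambda M^T_\Lambda$ is finite by \eqref{kahn}. Let $\gamma_\Lambda(\cdot\mid T)$ be its normalisation. When $\Lambda\subset W$, the same formula gives the conditional law of $\mu_W$ given the picture outside $\Lambda$.

A \emph{Gibbs T-tessellation} is a stationary random T-tessellation of the plane such that:
\begin{itemize}
\item the mean number of segments meeting the unit square is finite;
\item for every disc $\Lambda$, the conditional law given the picture outside $\Lambda$ is $\gamma_\Lambda$.
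\end{itemize}

\begin{thm}\label{collapse}
Let $\theta<2z$. Then there is no Gibbs T-tessellation. Moreover, let $W$ be a convex body, $D=\diam(RW)$ and $0<\kappa<z-\theta/2$. Then $Z_{RW}\ge\exp(e^{\kappa D})$ for large $R$, and $\mu_{RW}(n\ge e^{\kappa D})\to1$ as $R\to\infty$.
\end{thm}

\begin{thm}\label{exist}
Let $\theta>2z$.
\begin{enumerate}
\item There is a constant $C$ such that $\ln Z_W\le C(|W|+\per W+1)$ for all $W$.
\item We have $p\ge16\pi z^2(1-\E\,U(Y))$, where $Y$ is exponential with mean $1/(4z)$.
\item Suppose that $p>0$, and translate a sample of $\mu_{B_R}$ by a uniform vector of $B_R$. Along a subsequence, it converges in law to a random closed set that is non-empty with positive probability. Conditioned on being non-empty, this set is an isotropic Gibbs T-tessellation.
\item If $\theta=\infty$, all the segments of this tessellation are bounded.
\end{enumerate}
\end{thm}

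For instance, $U(r)=cr^2$ with $0<c<8z^2$ gives a Gibbs T-tessellation with bounded segments. For a plain length penalty, we obtain the following phase diagram.

\begin{thm}\label{linear}
Let $U(r)=\theta r$.
\begin{enumerate}
\item If $\theta<2z$, then $p=\infty$ and there is no Gibbs T-tessellation.
\item If $2z<\theta<4z$, then $4\pi z(4z-\theta)\le p<\infty$, and the bounded models yield a Gibbs T-tessellation as in Theorem~\ref{exist}.
\item If $\theta=4z$, then $p=0$, and the Arak--Clifford--Surgailis tessellation is a Gibbs T-tessellation.
\item If $\theta>4z$, then $p=0$, and the mean total length under $\mu_W$ is at most $2z\per W/(\theta-4z)$. There is no Gibbs T-tessellation with bounded segments.
\end{enumerate}
\end{thm}

The threshold $2z$ has a simple origin. Consider a long and very thin cell of length $r$. The short chords that can cut it have measure about $2r$ and cost almost no energy, so summing over them gives a factor $e^{2zr}$. Creating the cell costs one more long segment, that is, a factor $e^{-\theta r}$. If $\theta<2z$, it therefore pays to stack such cells until their width is exponentially small.

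The harder direction is that nothing does better than these stacks. We show that when segments are very numerous, almost all of them are short and stop no other segment. The sweep then counts tessellations with almost no loss.

\subsection{Motivation: the CRTT and its modifications}

The CRTT is the model $U=0$. In the notation of \citet{Kahn}, $\tau=z\per W$. Besides the CRTT and the Arak--Clifford--Surgailis model, \citet{KK} give two examples, which penalise squared cell areas and sharp angles. To cover them, multiply $w_\Lambda$ by
\begin{equation}\label{extra}
\exp\Big(-\sum_{\text{vertices }v\in\Lambda}V(\text{angle at }v)-\alpha\sum_{\text{cells }c\text{ meeting }\Lambda}|c|^2\Big),
\end{equation}
where $V$ is bounded and measurable, and $\alpha\ge0$.

\begin{cor}\label{examples}
For $U=0$ and any $z$, $V$ and $\alpha$, the model \eqref{extra} has no Gibbs T-tessellation.
\end{cor}

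Thus, among the four examples of \citet{KK}, only the consistent one has a stationary version of finite intensity.

\section{Notations and generalities on T-tessellations}
\label{nota}

We use the vocabulary of \citet{Kahn}, with the abscissa as time. A segment is \emph{born} at its left endpoint, on its \emph{parent} or on $\partial W$. It \emph{dies} at its right endpoint. A death in the interior of $W$ is a \emph{collision}: the segment that goes on is the \emph{killer}, and the other is its \emph{victim}. There are at most $n$ collisions. Once the lines and the birth points are known, $T$ is recovered from left to right from the outcomes of the collisions, so there are at most $2^n$ possibilities. Vertical lines and other coincidences form null sets, which we ignore.

Given a finite set $\xi$ of lines, we define $M_W^\xi$ as in \eqref{M}, with tessellations carried by $\xi$ and $l_1,\dots,l_k$. The lines of $\xi$ are \emph{prescribed}, and the others are \emph{free}. We shall use the standard fact that, under $\sum_k\mathrm{d}l_1\cdots\mathrm{d}l_k/k!$, summing over the ways to split the lines into two groups gives the product of two copies of this measure.

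The \emph{weight} of a set of tessellations is the integral of $w$ over it. The letters $C$ and $c$ denote positive constants that may change from line to line. We write $h(x)=-x\ln x-(1-x)\ln(1-x)$, so that $\sum_{i\le xn}\binom ni\le e^{h(x)n}$ for $x\le1/2$.

\medskip

We need the following facts on the Arak--Clifford--Surgailis tessellation; see \citet{ACS}, \citet{MM}, \citet{Thale} and \citet[Example~2]{KK}. For each $u>0$, there is a stationary isotropic T-tessellation of the plane whose restriction to any convex body $W$ has density
\begin{equation}\label{acs}
e^{-u\per W}\,u^{n}\,2^{-v}\,e^{-u\ell}
\end{equation}
with respect to $M_W$, where $v$ is the number of interior vertices. Per unit area, it has mean length $\pi u$ and $\pi u^2$ segments. The length of its typical segment is exponential with mean $1/u$.

The number of endpoints on $\partial W$ is $2n-v$. So, up to a boundary term, \eqref{acs} is our weight for $z=u/4$ and $U(r)=ur$. In particular, this tessellation is a Gibbs T-tessellation for these parameters.

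\section{Encodings and results}
\label{proofs}

\subsection{Preliminary encodings}

The first encoding keeps track of exact constants. A \emph{rule} is a measurable function that, at each collision, looks at the picture drawn so far and names the victim. Fix $\zeta_0>0$ and a bounded positive measurable function $\zeta$ on $[0,\infty)$. Put $\zeta_s=\zeta_0$ if $s$ is born on $\partial W$, and $\zeta_s=\zeta(r)$ if $s$ is born on its parent at distance $r$ from the birth point of that parent.

\begin{lem}\label{sweep}
For every rule,
\begin{equation}\label{rule}
\int_{T\text{ obeys the rule}}\ \prod_{s\in T}\zeta_s\ \exp\Big(-\zeta_0\per W-2\sum_{s\in T}\int_0^{|s|}\zeta(r)\dd r\Big)\dd M_W\le1 .
\end{equation}
The same bound holds for the integral over all $T$, if the integrand is multiplied by $2^{-n}$. In particular, for a constant $\zeta$,
\begin{equation}\label{fair}
\int(\zeta/2)^ne^{-2\zeta\ell}\dd M_W\le e^{\zeta\per W}.
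\end{equation}
With prescribed lines, we have for every $N$
\begin{equation}\label{presc}
\int_{n\le N}z^{n-|\xi|}e^{-4z\ell}\dd M^\xi_W\le(2N+2)^{|\xi|}e^{2z\per W}.
\end{equation}
\end{lem}

\begin{proof}
Run the following particle system from left to right. Each line of a Poisson process of intensity $\zeta_0\dd l$ starts a particle where it enters $W$. A particle that has travelled a distance $r$ starts new particles along the lines that cross its path, with intensity $\zeta(r)\dd l$. The total rate of these births is $2\zeta(r)$ per unit length. Collisions are settled by the rule, and particles stop on $\partial W$.

A finite sequence of births has density equal to the product of the intensities at these births, times the exponential of minus the integrated rate. The births and the tessellation determine each other. So the left side of \eqref{rule} is the probability that the system outputs a finite T-tessellation.

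Now settle the collisions by fair coins. Each $T$ obeys this random rule with probability at least $2^{-n}$, which gives the second claim and \eqref{fair}.

For \eqref{presc}, take $\zeta_0=\zeta=2z$ and give each prescribed line an instruction: start on the boundary, or start when crossed by the $i$-th born particle, for some $i\le N$. There are $(N+1)^{|\xi|}$ sets of instructions. For each of them, the same argument bounds the integral of $2^{-n}(2z)^{n-|\xi|}e^{-4z\ell}$ by $e^{2z\per W}$.
\end{proof}

The second encoding loses an exponential factor, but it makes the lines independent. Tile the plane by half-open squares of side $\rho\le1$, and let $\cS$ be a finite set of them, ordered arbitrarily. The \emph{address} of a segment $s$ consists of the square where it is born and the number $m(s)$ of squares that it meets. Note that $m(s)\le3+2|s|/\rho$, and that the line and the address of $s$ determine which squares it meets.

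A \emph{scheme} of size at most $j$ is a list of addresses $(S_i,m_i)_{i\le n}$, with the $S_i\in\cS$ in non-decreasing order and $\sum m_i\le j$. A tessellation \emph{fits} the scheme and the lines $(l_i)$ if its segments can be numbered so that $s_i\subset l_i$ has address $(S_i,m_i)$.

\begin{lem}\label{decouple}
Let $E$ be a set of T-tessellations of $W$ that are contained in $\bigcup\cS$ and satisfy $\sum_s m(s)\le j$. For each scheme of size at most $j$, take independent lines, with $l_i$ uniform among the lines meeting $S_i$. Suppose that the probability that some $T\in E$ fits is always at most $\eta$. Then $M_W(E)\le2^{|\cS|}100^j\eta$.
\end{lem}

\begin{proof}
Let $n_S$ be the number of indices with $S_i=S$. Sorting the lines by birth square gives
\[
M_W(E)=\sum_{\text{schemes}}\ \prod_S\frac1{n_S!}\int\#\{T\in E:T\text{ fits}\}\dd l_1\cdots\mathrm{d}l_n .
\]
There are at most $2^{j+|\cS|}$ choices for $(n_S)$, and then at most $2^j$ for $(m_i)$. The lines range over a set of measure $(4\rho)^n\le4^j$.

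The scheme and the lines determine the number $t_S$ of segments meeting each square $S$, and $\sum t_S\le j$. A segment born in $S$ is born on $\partial W$ or on one of $t_S-1$ known lines. So at most $2^n\prod t_S^{n_S}$ tessellations fit. Finally, $\prod t_S^{n_S}/n_S!\le e^j$, and $32e<100$.
\end{proof}

\subsection{Main bound}

\begin{prop}\label{stable}
Let $\theta>2z$. There is a constant $C$ with the following property. Let $W$ be a convex body, $\cS$ a finite set of squares of the unit grid, and $A=|\cS|+\per W+1$. Then the T-tessellations of $W$ contained in $\bigcup\cS$ have weight at most $e^{CA}$. For $j\ge CA$, those with $n+\ell\ge j$ have weight at most $Ce^{-j/C}$.
\end{prop}

\begin{proof}
For integers $n$ and $\lambda$, let $E$ be the set of these tessellations with $n$ segments and $\lambda\le\ell<\lambda+1$. Since $w\le z^n$, the bound \eqref{fair} shows that $E$ has weight at most $e^{C(n+\lambda+A)}$. It is therefore enough to find $K$ such that the weight is at most $e^{-c(n+\lambda)}$ whenever $n+\lambda\ge KA$. The constant $K$ will be chosen last.

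Choose $\zeta_1$ and $\theta'$ with $2z<2\zeta_1<\theta'<\theta$, and $C_0$ such that $U(r)\ge\theta'r-C_0$ for all $r$. By \eqref{fair} with $\zeta=\theta'/4$, the weight of $E$ is at most
\[
(8ze^{C_0}/\theta')^n\,e^{-\theta'\lambda/2+CA}.
\]
This settles the case $\lambda\ge K_0n$, for a large constant $K_0$. From now on $\lambda<K_0n$, so that $n\ge KA/(1+K_0)$.

Let $\chi=\frac13\ln(\zeta_1/z)>0$. Choose $\delta<1/4$, and then $\varepsilon<1$, so that
\[
2h(2\delta)+C_0\delta\le\chi,\qquad\theta'\varepsilon\le\chi,\qquad 2ze^{2K_0+2}\varepsilon^\delta\le e^{-1}.
\]
Call a segment \emph{short} if its length is at most $\varepsilon$, and \emph{long} otherwise. We cover $E$ by three sets.

\smallskip
\emph{At most $\delta n$ long segments and at most $\delta n$ short killers.} Number the segments in order of birth, and record the number of victims of each. These numbers have sum at most $n$, and at most $2\delta n$ of them are non-zero. They are determined by their support and their set of partial sums, so there are at most $e^{2h(2\delta)n}$ such records.

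Each record defines a rule that $T$ obeys: at a collision, the victim is the segment that has already made all its kills. Moreover, $w\le z^ne^{-\theta'\ell+\theta'\varepsilon n+C_0\delta n}$ on this set. Applying \eqref{rule} with $\zeta_0=\zeta=\zeta_1$ to each rule bounds the weight by
\[
(z/\zeta_1)^ne^{2\chi n+\zeta_1\per W}=e^{-\chi n+\zeta_1\per W}.
\]

\smallskip
\emph{More than $\delta n$ short killers.} Reverse time. Killers become parents, so more than $\delta n$ segments are born on short parents. Apply Lemma~\ref{sweep} with fair coins, $\zeta_0=1$, and $\zeta$ equal to $1/\varepsilon$ on $[0,\varepsilon]$ and to $1$ elsewhere. Then $\prod\zeta_s\ge\varepsilon^{-\delta n}$ and $\int_0^{|s|}\zeta\le1+|s|$. The weight is thus at most
\[
(2z)^n\varepsilon^{\delta n}e^{\per W+2n+2\lambda+2}\le e^{-n+\per W+2}.
\]

\smallskip
\emph{More than $\delta n$ long segments.} Divide the squares of $\cS$ into $|\cS|/\rho^2$ squares of side $\rho$, where $1/\rho=\lceil5/\varepsilon\rceil$. We apply Lemma~\ref{decouple}, with $j\le Cn$. Fix a scheme, and fix the set of indices of the long segments, in at most $2^n$ ways. Suppose that it has $k>\delta n$ elements, of which $k_S$ are born in $S$.

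Draw the circles of radii $2\rho$ and $4\rho$ about the centre of $S$. A long segment born in $S$ crosses both. The two crossing points depend only on its line, being the points where that line leaves the two discs to the right. In terms of arc lengths $x$ and $y$ on the circles, $\mathrm{d}l\le\mathrm{d}x\dd y/(2\rho)$. So for a uniform line meeting $S$, the pair of points has density at most $4\pi^2$ with respect to a pair of independent uniform points.

Since segments do not cross, the $k_S$ inner points are in the same cyclic order as the $k_S$ outer points. This has probability at most $(4\pi^2)^{k_S}/(k_S-1)!\le80^{k_S}/k_S!$. By the multinomial theorem, the product over $S$ is at most
\[
\frac{(80|\cS|/\rho^2)^k}{k!}\le\Big(\frac{CA}{n}\Big)^{k}.
\]
For large $K$ we have $CA\le n$, and Lemma~\ref{decouple} bounds the weight by $C^{n+A}(CA/n)^{\delta n}$. Here $C$ does not depend on $K$, so this is at most $e^{-n}$ when $K$ is large.
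\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{exist}, parts 1 and 2]
For part 1, take for $\cS$ all the squares that meet $W$.

For part 2, apply Jensen's inequality under the law \eqref{acs}, with $u=4z$ and $W=B_R$:
\[
\ln Z_{B_R}\ge\E\Big[u\ell-(2n-v)\ln2-\sum_sU(|s|)\Big].
\]
We have $\E[u\ell]=\pi u^2|B_R|$ and $\E[2n-v]=O(R)$. Since $U$ is non-decreasing, the last sum can only grow if we replace each $s$ by the whole segment of which it is a part. Its mean is therefore at most $\pi u^2\,\E[\pi(R+Y)^2U(Y)]$. Divide by $\pi R^2$ and let $R\to\infty$.
\end{proof}

Now suppose that $\theta>2z$ and $p>0$. Let $R\to\infty$ along a sequence that realises the $\limsup$ defining $p$. Since $Z_{B_R}\ge1$, Proposition~\ref{stable} gives
\begin{equation}\label{size}
\mu_{B_R}(n+\ell>CR^2)\to0,\qquad\int(n+\ell)\dd\mu_{B_R}\le CR^2 .
\end{equation}

Let $T_R$ be a sample of $\mu_{B_R}$, translated so that an independent uniform point of $B_R$ becomes the origin. We view it as a point process on the space of pairs $(l,s)$, where $l$ is a line and $s$ is a non-empty closed convex subset of $l$. This space carries the usual topology on lines and the Fell topology on closed sets. The pairs for which $s$ meets a given compact set form a compact set.

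By \eqref{size}, the mean number of segments of $T_R$ that meet a given disc stays bounded. Hence a subsequence converges in law, for the vague topology, to a point process $X$. This process is stationary and isotropic, and has finite intensity. Let $T$ be the union of its atoms. Then $T_R$ converges in law to $T$ as a random closed set.

\begin{lem}\label{limit}
Almost surely, $T$ is a T-configuration, and its segments are atoms of $X$. For every disc $\Lambda$, its conditional law given the picture outside $\Lambda$ is $\gamma_\Lambda$.
\end{lem}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{exist}, parts 3 and 4]
\emph{The limit is not empty.} Let $\nu\sim\pi R^2$ be the number of unit squares that meet $B_R$. By Proposition~\ref{stable}, the tessellations that meet at most $\delta\nu$ squares have weight at most $\exp((h(\delta)+C\delta)\nu+CR)$. For small $\delta$ this is $o(Z_{B_R})$, because $p>0$. So $T_R$ meets the closed disc $B_2$ with probability at least $\delta/2$ for large $R$. This event is closed, so $T$ has the same property.

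A non-empty T-configuration is unbounded, since otherwise an extreme point of its convex hull would be a free endpoint. The event $T\neq\emptyset$ is thus invariant, and determined by the outside of any disc. Conditioning on it preserves stationarity, isotropy, finite intensity and the Gibbs property. We now work under this conditioning.

\emph{The cells are bounded.} Suppose that there is an unbounded cell containing no line. In some rational direction, its closure has a compact extreme face. Fix that direction, and let every point of every such cell send unit mass density to the midpoint of this face. The unit square sends a mass of at most $1$. By stationarity it receives a mass of at most $1$ on average. This is impossible, since these cells have infinite area.

A cell that contains a line is a half-plane or a strip. Half-planes do not occur, because the closed convex hull of $T$ is a non-empty stationary convex set, hence the plane \citep[Section~2.4]{SW}. Suppose that the cell of the origin is a strip of width at most $r$, and condition on the outside of $B_L$, with $L$ large. Adding one chord across the strip, inside $B_L$, multiplies the weight by at least $c(r)L$ after integration over the chord. So this event has probability at most $1/(c(r)L)$ for every large $L$, and is null. By stationarity, no cell is a strip.

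\emph{The segments are bounded if $\theta=\infty$.} Part 1 applies to the potential $U/2$. By Jensen's inequality, the mean of $\sum_sU(|s|)$ under $\mu_{B_R}$ is therefore at most $CR^2$. For $r\ge1$, the mean number of segments of $T_R$ that are longer than $r$ and meet the unit disc is then at most $C\sup_{r'\ge r}r'/U(r')$. This tends to $0$ as $r\to\infty$, uniformly in $R$, so $X$ has no unbounded atom.
\end{proof}

\subsection{Non-existence}

We first make the stacks of thin cells precise. Let $Z_P^{(N)}$ be the weight of the T-tessellations of $P$ with at most $N$ segments.

\begin{lem}\label{stack}
Let $0<\kappa<z-\theta/2$. If $D$ is large enough, every convex body $P$ of diameter $D$ and area at least $D^{-2}$ satisfies $Z_P^{(N)}\ge\exp(e^{\kappa D})$ for $N\ge e^{2\kappa D}$.
\end{lem}

\begin{proof}
Choose $\eta\in(0,1/2)$ so that
\[
\chi:=(2z-\eta)(1-2\eta)-\theta-2\kappa-2\eta>0.
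\]
Then fix $\sigma>0$ so small that $1+2z\sigma e^{-U(2\sigma)}>e^{(2z-\eta)\sigma}$.

The body $P$ contains a triangle whose base is a diameter and whose height is at least $D^{-3}/2$. For large $D$ and in suitable coordinates, it therefore contains the rectangle $[0,(1-\eta)D]\times[0,D^{-4}]$. It is contained in $\{|x|\le D\}$.

Put $a=\lceil e^{\kappa D}\rceil$ and $g=D^{-4}/(a+1)$. For $i=1,\dots,a$, choose a line that stays in the band $|y-ig|\le g/4$ for $|x|\le D$, and draw the whole chord that it cuts in $P$. These chords are disjoint. The admissible lines have measure at least $cg^2/D$, and $U(D)\le(\theta+\eta)D$ for large $D$. So each chord contributes a factor of at least $e^{-(2\kappa+\theta+2\eta)D}$.

Inside the rectangle, cut each of the $a-1$ gaps between consecutive chords into slots of horizontal length $\sigma$. This gives at least $a(1-2\eta)D/\sigma$ slots. In each slot, draw either nothing or one segment joining the lower side to the upper side. By Crofton's formula, the lines that meet two opposite sides of a convex quadrilateral have measure equal to the sum of the diagonals minus the sum of the other two sides. Here this is at least $2\sigma-3g$. So, for large $D$, each slot contributes at least
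\[
1+z(2\sigma-3g)e^{-U(2\sigma)}\ge e^{(2z-\eta)\sigma}.
\]
Different choices give different T-tessellations, with at most $a(1+D/\sigma)\le e^{2\kappa D}$ segments. Their weight is at least $e^{\chi aD}\ge e^a$.
\end{proof}

To use this in the plane, we need to free a region from its boundary condition. Let $\theta<\infty$, let $T$ be a Gibbs T-tessellation, let $R$ be large, and put $\Lambda=B_{4R}$.

Independently of $T$, choose four lines $q=(q_1,\dots,q_4)$. The line $q_i$ is uniform among those whose distance to the origin is in $[R,R+10]$ and whose outer normal makes an angle of at most $1/20$ with the direction $i\pi/2$. Each of these sets of lines has measure $1$. The four lines bound a quadrilateral $Q$ with $B_R\subset Q\subset B_{2R}$, and opposite lines do not meet in $\Lambda$.

Call $(T,q)$ \emph{tame} if at most $R^3$ segments meet $\Lambda$, and if the cells that contain the corners of $Q$ have diameter at most $\ln R$. The intensity is finite and the cells are bounded, so by stationarity
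\begin{equation}\label{tame}
\mathbb P(\text{tame})\to1\qquad\text{as }R\to\infty.
\end{equation}

A segment \emph{traverses} $Q$ if it meets $Q$ and has no endpoint in it. The traversing segments cut $Q$ into convex \emph{pieces}. For a piece $P$, let $\ell_P$ be the length of $T$ in the interior of $P$. Let $\xi_P$ be the set of lines of the segments that meet this interior without being contained in $P$.

\begin{lem}\label{surgery}
Let $\beta\ge0$ be such that $U(r)-\beta r$ is non-decreasing. There is a constant $C_1$ such that, for all large $R$ and all $N\ge1$, the quantities
\[
\Delta(P)=\ln Z_P^{(N)}+(\beta-4z)\ell_P-C_1\big(\per P+(|\xi_P|+1)\ln R\big)-4\ln N
\]
satisfy
\[
\E\Big[\mathbf 1_{\mathrm{tame}}\sum_Pe^{\Delta(P)}\Big]\le1 .
\]
\end{lem}

\begin{proof}
Condition on the picture outside $\Lambda$, and write $M=M^T_\Lambda$. For a tame pair $(T,q)$ and a piece $P$, we build new completions in three steps.
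\begin{enumerate}
\item Erase $T$ in the interior of $P$, and call the result $T_{\rm out}$. A segment that meets this interior does not traverse $Q$, so it has an endpoint in $P$. It therefore disappears or is shortened to a single segment, and is never cut in two.
\item Draw the parts of the sides of $Q$ that bound $P$. By convexity, this gives at most one new segment on each $q_i$. Its ends lie on traversing segments or at corners of $Q$. At each corner that belongs to $P$, extend the side arriving there clockwise until it hits $T$. These extensions have length at most $\ln R$, so they are disjoint and stay in $\Lambda$.
\item Fill $P$ with any T-tessellation $T''$ of $P$ that has at most $N$ segments.
\end{enumerate}
The shortened segments now end on the new sides. So the result $T'$ is a completion, outside a null set, and at most $N+R^3+4$ of its segments meet $\Lambda$.

We compare weights. Let $k$ be the number of segments of $T$ contained in $P$. By the choice of $\beta$, and since $U(r)\le C(1+r)$,
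\begin{align}
w_\Lambda(T)&\le w_\Lambda(T_{\rm out})\,z^ke^{-\beta\ell_P},\label{old}\\
w_\Lambda(T')&\ge w_\Lambda(T_{\rm out})\,w(T'')\,e^{-C(\per P+\ln R)}.\label{new}
\end{align}

Fix $q$, and split the free lines of $T$ into those of the segments contained in $P$ and the others. Integration of $\sum_P$ against $M$ becomes integration over $(P,T_{\rm out})$, against a measure that we call $M_{\rm out}$, followed by integration over $T\cap P$, against a restriction of $M_P^{\xi_P}$. We restrict $M_{\rm out}$ to the pairs $(P,T_{\rm out})$ that come from a tame configuration. By \eqref{presc}, the inner integral satisfies
\[
\int_{n\le R^3}z^ke^{-\beta\ell_P}\,e^{(\beta-4z)\ell_P}\dd M_P^{\xi_P}\le(2R^3+2)^{|\xi_P|}e^{2z\per P}.
\]
With \eqref{old} and \eqref{new}, this gives, for $C_1$ large enough,
\begin{multline}\label{compare}
\iint\mathbf 1_{\rm tame}\sum_Pe^{\Delta(P)}\,w_\Lambda\dd M\dd q\\
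\le(N+R^3+5)^{-4}\iiint w_\Lambda(T')\dd M_P(T'')\dd M_{\rm out}\dd q .
\end{multline}

It remains to change variables. The pair $(q,T')$ determines the new sides, hence $P$, $T_{\rm out}$ and $T''$. Fix the set $J\subset\{1,2,3,4\}$ of sides that are drawn. The free lines of $T'$ are those of $T_{\rm out}$, those of $T''$, and the $q_i$ for $i\in J$. There are at most $(N+R^3+4)^{|J|}$ ways to designate the latter among the lines of $T'$. Each other $q_i$ ranges over a set of measure $1$.

Summing over $J$, the triple integral in \eqref{compare} is at most $(N+R^3+5)^4\int w_\Lambda\dd M$. Divide by $\int w_\Lambda\dd M$ and average over the outside of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
The bound on $Z_{RW}$ is Lemma~\ref{stack}. By \eqref{presc} with $\xi=\emptyset$, the tessellations of $RW$ with at most $e^{\kappa D}$ segments have weight at most $\exp(4zDe^{\kappa D}+2z\per(RW))$. This is $o(Z_{RW})$, by Lemma~\ref{stack} with a slightly larger $\kappa$.

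Suppose now that a Gibbs T-tessellation exists. In a tame configuration there are at most $R^3+1$ pieces. So some piece $P$ that meets $B_{R/2}$ has area at least $1/(2R)$. Since $P$ also touches $\partial Q$, its diameter is between $R/2$ and $4R$.

Take $\beta=0$ and $N=e^{8\kappa R}$. We have $\ell_P\le4R^4$ and $|\xi_P|\le R^3$, so Lemma~\ref{stack} gives
\[
\Delta(P)\ge e^{\kappa R/2}-CR^4\to\infty .
\]
By Lemma~\ref{surgery}, $\mathbb P(\text{tame})\to0$. This contradicts \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
We repeat the argument, with $z'=ze^{-2\sup|V|}$ in place of $z$ in the definition of $Z_P^{(N)}$. This accounts for the two vertices of each segment of $T''$. The other vertices of $T'$ in $\Lambda$, and those of $T$, number $O(R^3)$.

Include in $w_\Lambda(T_{\rm out})$ the area term of the components of the complement of $T\cup P$ that meet $\Lambda$. These components are disjoint subsets of the cells of $T$, so their sum of squared areas is at most that of $T$. The cells of $T'$ outside $P$ subdivide them further, and the cells inside $P$ contribute at most $\alpha|P|^2$.

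So \eqref{old} and \eqref{new} hold up to factors $e^{CR^4}$. Since $\theta=0<2z'$, Lemma~\ref{stack} applies, and the contradiction is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Parts 1 and 2 follow from Theorems~\ref{collapse} and~\ref{exist}, because $\E\,U(Y)=\theta/(4z)$. For $\theta\ge4z$, the bound \eqref{fair} with $\zeta=2z$ gives $Z_W\le e^{2z\per W}$, so $p=0$. With the remark after \eqref{acs}, this proves part 3. It also gives $\int e^{(\theta-4z)\ell}\dd\mu_W\le e^{2z\per W}$, and the bound on the mean length follows from Jensen's inequality.

Let $\theta>4z$, and suppose that $T$ is a Gibbs T-tessellation with bounded segments. By the ergodic theorem, $\ell(T\cap B_R)/R^2$ converges almost surely. The limit is almost surely positive, since $T$ is never empty.

Let $L$ be the total length in $Q$ of the traversing segments. Such a segment is either longer than $\sqrt R$, or stays within distance $\sqrt R$ of $\partial Q$. As all segments are bounded and the mean length per unit area is finite, $\E L=o(R^2)$. Moreover,
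\[
\sum_P\ell_P\ge\ell(T\cap B_R)-L,\qquad\sum_P\per P=\per Q+2L,
\]
and $\sum_P(|\xi_P|+1)\le1+\#(T\cap\partial Q)$, which has mean $O(R)$.

Take $\beta=\theta$ and $N=1$. Since $Z_P^{(1)}\ge1$, these estimates show that $\sum_P(\Delta(P)-\ln R)>0$ with probability tending to $1$. Then some piece has $e^{\Delta(P)}\ge R$. By Lemma~\ref{surgery}, this happens for a tame configuration with probability at most $1/R$. Again this contradicts \eqref{tame}.
\end{proof}

\section{Optimality remarks and perspectives}
\label{persp}

\citet{Kahn} suggested that a closer study of usual sets of lines could give a much better bound on the partition function of the CRTT. For a fixed domain, his Theorem~2.1 gives $\ln\ln Z\le\tau^{1+o(1)}$ as $\tau\to\infty$. By scaling, Theorem~\ref{collapse} gives $\ln\ln Z\ge c\tau$. So his bound already has the right exponent. In particular, his heuristic count of $k^{k/2}$ tessellations cannot hold on average over the lines, since it would give $\ln Z=O(\tau^2)$.

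Both thresholds in Theorem~\ref{linear} are exact. At $\theta=4z$ the pressure is not differentiable: it vanishes on the right, and is at least $4\pi z(4z-\theta)$ on the left. The consistent model thus sits at a first-order transition.

\medskip

Three questions remain open here.

First, we do not treat $\theta=2z$. The first case in the proof of Proposition~\ref{stable} loses a small exponential factor, for which there is no room at the threshold.

Second, for finite $\theta$, we have not excluded that the limit in Theorem~\ref{exist} contains whole lines, necessarily parallel to one another. We expect that it does not. The Gibbs property alone is unlikely to settle this, since $\gamma_\Lambda$ never modifies such a line. This is also why the last part of Theorem~\ref{linear} assumes bounded segments. For a superlinear potential, Theorem~\ref{exist} rules out whole lines.

Third, we prove nothing about uniqueness or mixing. Now that stationary models are available, these are the natural next steps towards a large-domain theory for the statistical methods of \citet{AKPKS}.

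\appendix
\section{Technical proofs}
\label{app}

We prove Lemma~\ref{limit} in three steps. By Skorokhod's theorem, we may assume that $T_R\to X$ almost surely. Each atom of $X$ is then the limit of a segment of $T_R$, its \emph{approximant}. Atoms are counted with multiplicity. The boundary of the translated disc goes to infinity in probability, and plays no role.

\subsection{General position}

We claim that almost surely, for any distinct atoms $s,s',s''$ of $X$ with $s$ bounded:
\begin{itemize}
\item[(G1)] the lines of $s$ and $s'$ are neither parallel nor equal;
\item[(G2)] if the lines of $s'$ and $s''$ cross, the line of $s$ avoids their crossing point.
\end{itemize}

Fix positive integers $r$ and $t$. For a square $S$ of the unit grid, let $S^r$ be the block of $(2r+1)^2$ squares centred at $S$. Say that $S$ is \emph{$\eta$-bad} for a tessellation if at most $t$ segments meet $S^r$, and if one of them, $s$, is contained in $S^r$ and satisfies one of the following conditions:
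\begin{itemize}
\item its line makes an angle less than $\eta$ with the line of another of these segments;
\item its line passes within distance $\eta$ of the crossing point of the lines of two others.
\end{itemize}
We show that for every $\delta>0$, if $\eta$ is small enough, then
\begin{equation}\label{bad}
\mu_{B_R}(\text{more than }\delta R^2\text{ squares are }\eta\text{-bad})\to0 .
\end{equation}

By \eqref{size}, we may assume that $n+\ell\le CR^2$, and apply Lemma~\ref{decouple} with $\rho=1$ and $j\le CR^2$. Among $\delta R^2$ bad squares, we can select $J\ge c\delta R^2/r^2$ whose blocks $S^{5r}$ are disjoint. There are at most $2^{CR^2}$ possible selections. Fix one, and fix a scheme.

For a selected $S$, let $G_S$ be the set of indices with $S_i\subset S^r$ and $m_i\le4r+1$. Every segment contained in $S^r$ has its index in $G_S$. Every segment with index in $G_S$ meets $S^r$ and stays in $S^{5r}$.

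Condition on the lines whose indices belong to no $G_S$. This determines, for each selected $S$, the set of indices of the segments that meet $S^r$. If $S$ is bad, this set has at most $t$ elements, and a line with index in $G_S$ satisfies one of the two conditions with respect to one or two other lines of the set.

There are at most $2t^3$ such possibilities. Each has conditional probability at most $C\eta$, because the lines meeting a unit square with direction in an interval of length $2\eta$ have measure $O(\eta)$, as do the lines meeting a disc of radius $\eta$. For different $S$, these events involve disjoint sets of unconditioned lines, so they are conditionally independent.

By Lemma~\ref{decouple}, the weight in question is therefore at most $C^{R^2}(Ct^3\eta)^J$, where $C$ does not depend on $\eta$. As $Z_{B_R}\ge1$, this proves \eqref{bad}.

Suppose that (G1) or (G2) fails with positive probability. Then there are $r$, $t$ and $\delta'>0$ such that the following holds with probability at least $\delta'$: the bounded atom involved lies in $B_{r-1}$, the others meet $B_{r-1}$, and at most $t$ atoms meet the closed disc $B_{2r+2}$. On this event, for every $\eta$, the grid square that contains the uniform point is $\eta$-bad for all large $R$. This contradicts \eqref{bad} when $\delta$ is small compared with $\delta'$.

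\subsection{The limit is a T-configuration}

No atom is a half-line. Otherwise the endpoints of half-lines would have positive intensity, and by stationarity the mean length per unit area would be infinite. So each atom is a whole line or is bounded, possibly reduced to a point. By (G1), two atoms on the same line are copies of a whole line. Two atoms on different lines do not cross, since their approximants would.

Let $x$ be an endpoint of a bounded atom $s$. The corresponding endpoint of the approximant lies in the interior of another segment. So another atom $s'$ contains $x$, and along a subsequence the approximant of $s$ ends on that of $s'$.

Suppose that $x$ is also an endpoint of $s'$. Then the approximant of $s'$ ends near $x$ on a further segment. This is not the approximant of $s$, because two segments cannot end on each other. So three atoms contain $x$, and two of them are bounded. This contradicts (G1) and (G2). Hence $x$ is in the relative interior of $s'$.

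If a third atom contains $x$, then by (G2) it lies on the same line as $s'$, so both are copies of one whole line. This applies in particular when $s$ is a point, since the two ends of its approximant lie on different segments.

Therefore, discarding the points and the repeated copies of whole lines does not change the union $T$, and leaves a T-configuration.

\subsection{The Gibbs property}

Fix an open disc $\Lambda$. By stationarity, almost surely no atom has an endpoint on $\partial\Lambda$, no line of an atom is tangent to $\partial\Lambda$, and no two such lines cross on $\partial\Lambda$. For large $R$, the segments of $T_R$ that meet $\Lambda$ are then exactly the approximants of the atoms that meet $\Lambda$, and each has as many endpoints in $\Lambda$ as its limit. We show that almost surely
\begin{equation}\label{cont}
\gamma_\Lambda(\cdot\mid T_R)\to\gamma_\Lambda(\cdot\mid T)
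\end{equation}
weakly, as laws on closed sets.

The segments that traverse $\Lambda$ are present in every completion. They cut $\Lambda$ into pieces, and $\gamma_\Lambda$ is a product over the pieces. A piece of $T_R$ that lies between two chords with the same limit shrinks to a chord of $T$. Its contents have no effect on the limiting closed set. The other pieces converge to the pieces of $T$, and correspond to them one to one.

Consider one of these other pieces. Its fixed lines are those of the chords that bound it and those of the segments that enter it from outside $\Lambda$. The entering segments converge to atoms with an endpoint in $\Lambda$. These atoms are bounded, so their outer endpoints converge too. By (G1) and (G2), the limits of the fixed lines are distinct, and no three of them meet in $\overline\Lambda$.

For almost every choice of free lines $l_1,\dots,l_k$, the whole limiting arrangement is therefore simple in $\overline\Lambda$. For large $R$, the order of the intersections along each line, including those with $\partial\Lambda$, is the same as in the limit. Whether a choice of endpoints defines a completion depends only on these orders. So the completions for $T_R$ and for $T$ correspond one to one, and converge. Their weights converge because $U$ is continuous.

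Suppose that there are $b$ fixed lines. The total weight of the completions on $k$ given free lines is at most $\max(1,z)^{b+k}\mathcal N(b+k)$, and by \eqref{kahn},
\[
\sum_k\frac{(\per\Lambda)^k}{k!}\max(1,z)^{b+k}\,\mathcal N(b+k)<\infty .
\]
By dominated convergence, the unnormalised measures converge weakly.

The limiting measure is not zero. Indeed, $T$ itself is a completion, and its lines in the piece form a simple arrangement by (G1) and (G2). So all nearby choices of its free lines also carry a completion. This proves \eqref{cont}.

Let $f$ be a bounded continuous function on closed sets. The Gibbs property in bounded domains gives
\[
\E f(T_R)=\E\int f\dd\gamma_\Lambda(\cdot\mid T_R)+o(1).
\]
By \eqref{cont}, the law of $T$ is invariant under $\gamma_\Lambda$. This kernel depends only on the picture outside $\Lambda$, and leaves that picture unchanged. It is therefore the conditional law. \qed

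\end{document}
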